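\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\iX}{\mathcal X}
\newcommand{\iY}{\mathcal Y}
\newcommand{\iZ}{\mathcal Z}
\newcommand{\iP}{\mathcal P}
\newcommand{\iE}{\mathcal E}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vg}{\mathbf g}
\newcommand{\vb}{\mathbf b}
\newcommand{\vh}{\mathbf h}
\newcommand{\vs}{\boldsymbol\sigma}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\DD}{D}

\title{Optimal Random Access Error Exponents for Codebooks of Arbitrary Word-Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

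\begin{document}
\maketitle

\begin{abstract}
The coding theorem of Farkas and K\'oi for codebooks of different word-lengths is proved with no restriction on the ratios of the lengths, also for infinite libraries, and with a trade-off between the error and erasure detection exponents. Neither sender nor receiver knows the channel. A converse shows that, as a guarantee valid whatever the other codebooks are, the error exponent obtained is best possible at every rate, including rates below the critical rate. The conjectured extension to expurgated exponents is false even for codebooks of a common type. The extension to maximal error probability is false as well.
\end{abstract}

\section{Introduction}

Csisz\'ar \cite{Cs80} showed that a sender can choose among subexponentially many constant composition codebooks of one word-length, without informing the receiver, and still obtain for each codebook the random coding exponent of its own rate and type. His bound concerns the maximal error probability and holds for all discrete memoryless channels (DMCs) at once. When the codebooks have a common type and the decoder knows the channel, the expurgated exponents can also be attained \cite{Cs82}, see also \cite{MG}. Such codebook libraries are used in joint source-channel coding and in the random access models of \cite{LE} and \cite{FKmac}.

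Farkas and K\'oi \cite{FK} let the word-length depend on the codebook, so that the receiver must also find the codeword boundaries. Their main theorem provides a library and a decoder, both independent of the channel, for which the average error probability of each codebook has the random coding exponent. Codewords of too large a rate are erased with probability tending to $1$. To our knowledge this is still the strongest result for the model, and it leaves four questions. Can one drop the assumption that the ratios of the lengths are bounded, or at most slowly growing? Must exponentially reliable erasure detection be paid for by a smaller error exponent \cite[Remark 5]{FK}? Can a decoder that knows the channel attain the expurgated exponents, as conjectured in \cite[Section VII]{FK}? Can average error be replaced by maximal error, which is doubted in \cite[Remark 3]{FK}? This paper answers the four questions.

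Our main result, Theorem \ref{thm:main}, removes the assumption on the ratios. It applies, for example, to a single library containing codebooks of all lengths at least $n$, of all types, and with any number of message bits. Each of them has its random coding exponent up to $O(\frac{\log n}{n})$. A threshold in the decoder yields exponentially reliable erasure detection. With threshold $T$ per symbol, the error exponent at rate $R$ is the smaller of the random coding exponent at $R$ and the sphere packing exponent at $R+T$.

Theorem \ref{thm:conv} shows that this exponent is exact for every $R$, $T$, type and positive channel matrix, if the library may also contain an idle word made of one further, suitably chosen, input letter. In particular, the random coding exponent is tight at all rates, although for a codebook used alone it can be exceeded at small rates. The reason is that noise can imitate a codeword that overlaps the true one in a single symbol. This refutes the conjecture of \cite{FK}, and Theorem \ref{thm:ex} refutes it also for codebooks of a common type. Theorem \ref{thm:max} shows that under the maximal error criterion the random coding exponents can be unattainable already for two codebooks with length ratio $2$. All three converses allow the decoder to know the channel.

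The decoder of the main theorem is essentially that of \cite{FK}, which builds on \cite{Cs80}. Trading error against erasure by a mutual information threshold is classical \cite[Chapter 10]{CK}. What is new in the proof is the packing lemma. It bounds one exponential moment in place of the subtype counts of \cite{FK}, and constant runs at both ends of each codeword keep the number of constraints small however long the neighbouring codewords are.

Variable length codes were studied earlier by Balakirsky \cite{Ba} in joint source-channel coding. The idle letter comes from the theory of strong asynchronism, see Tchamkerten, Chandar and Wornell \cite{TCW} and Polyanskiy \cite{Po}. Achievable exponents for that model are given by Y\i ld\i r\i m, Martinez and Guill\'en i F\`abregas \cite{YMG}. Wang, Chandar, Chung and Wornell \cite{WCCW} and Merhav \cite{Me} study false alarms in a slot of known position. The erasure part of Theorem \ref{thm:conv} uses arguments of the kind found in these works. We know of no earlier converse showing that synchronization makes the random coding exponent tight at small rates.

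\section{Notation}\label{sec:not}

We use the method of types as in \cite{CK}. Alphabets are finite, $\log$ has base $2$, and $[N]=\{1,\dots,N\}$. The set of types of length $m$ is $\iP^m(\iX)$, the class of type $P$ is $T^m_P$, and $P^{\otimes m}$ is a product distribution. Hamming distance is denoted by $d$. Quantities such as $\I(\vx\wedge\vy)$ and $\HH(\vy|\vx)$ are computed from joint types. If $\vx\in T^m_P$ and $\vy$ has conditional type $V$ given $\vx$, then for each DMC $W:\iX\to\iY$
\begin{equation}\label{eq:type}
W(\vy|\vx)=2^{-m\DD(V\|W|P)}\,V(\vy|\vx),\qquad V(\vy|\vx)=2^{-m\HH(\vy|\vx)}.
\end{equation}
Moreover,
\begin{equation}\label{eq:count}
|\iP^m(\iX)|\le(m+1)^{|\iX|},\quad P^{\otimes m}(T^m_P)\ge(m+1)^{-|\iX|},\quad \sum_{\vy\in\iY^m}2^{-m\HH(\vy|\vx)}\le(m+1)^{|\iX||\iY|}.
\end{equation}

Let $I(P,V)$ be the mutual information of input $P$ over channel $V$. With $\min\emptyset=\infty$, put
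\begin{align*}
\iE_r(R,P,W)&=\min_V\big(\DD(V\|W|P)+|I(P,V)-R|^+\big),\\
\iE_{sp}(R,P,W)&=\min_{V:\,I(P,V)\le R}\DD(V\|W|P),\qquad
\iE_{+}(R,P,W)=\min_{V:\,I(P,V)\ge R}\DD(V\|W|P).
\end{align*}
The random coding exponent $\iE_r$ is nonincreasing and $1$-Lipschitz in $R$. It is at most the sphere packing exponent $\iE_{sp}$, with equality above the critical rate. The exponent of this paper is
\begin{equation}\label{eq:E}
\iE(R,T,P,W)=\min\{\iE_r(R,P,W),\ \iE_{sp}(R+T,P,W)\},\qquad T\ge0 .
\end{equation}
It lies between $\iE_r(R,P,W)-T$ and $\iE_r(R,P,W)$. The expurgated exponent $\iE_{ex}(R,P,W)$ is the minimum of $\Ex\, d_W(X,\hat X)+\I(X\wedge\hat X)-R$ over pairs with both marginals $P$ and $\I(X\wedge\hat X)\le R$, where $d_W(x,\hat x)=-\log\sum_y\sqrt{W(y|x)W(y|\hat x)}$.

For $\vu\in\iX^m$ with letters in the support of $P$ and $\vz\in\iZ^m$, define
\[
F_P(\vu,\vz)=\log\max_{V:\iZ\to\iX}\ \prod_{t=1}^m\frac{V(u_t|z_t)}{P(u_t)} .
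\]
The maximum is attained by the conditional type of $\vu$ given $\vz$, so $F_P(\vu,\vz)=m\I(\vu\wedge\vz)$ if $\vu$ has type $P$. Also, $F_P$ is subadditive: if the positions are split into classes, it is at most the sum of its values on the classes.

\begin{Lem}\label{lem:mart}
Suppose that each $U_t$ has distribution $P$ and is independent of $(U_1,\dots,U_{t-1},Z_1,\dots,Z_t)$, or that this holds with the order of the positions reversed. Then $\Ex\,2^{F_P(\mathbf U,\mathbf Z)}\le(m+1)^{|\iX||\iZ|}$.
\end{Lem}
\begin{IEEEproof}
Bound the maximum by the sum over the at most $(m+1)^{|\iX||\iZ|}$ conditional types $V$. For fixed $V$, the $t$'th factor has conditional expectation at most $1$ given $(U_1,\dots,U_{t-1},Z_1,\dots,Z_t)$, and these variables determine the earlier factors. Hence the product has expectation at most $1$.
\end{IEEEproof}

The appendices use Marton's transportation inequality \cite{Ma} in the following form. If $\upsilon$ is the uniform distribution on $\iX^m$, $\mu$ is any distribution on $\iX^m$, and $f$ is $1$-Lipschitz for the Hamming distance, then
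\begin{equation}\label{eq:marton}
|\Ex_\mu f-\Ex_\upsilon f|\le\sqrt{\tfrac{\ln2}{2}\,m\DD(\mu\|\upsilon)}.
\end{equation}

\section{Expurgation}\label{sec:exp}

In this section $P\in\iP^l(\iX)$, $0<\varepsilon\le\frac1{4|\iX|}$ and $l+1\le2^{\varepsilon l}$. Fix a letter $a(P)$ of largest probability under $P$, and let $c_0=|\iX|^2+3|\iX|+2$.

\begin{Def}\label{def:adm}
A sequence $\vx\in T^l_P$ is $\varepsilon$-admissible if
\begin{enumerate}[(a)]
\item its first $\lfloor\varepsilon l\rfloor$ and its last $\lfloor\varepsilon l\rfloor$ letters equal $a(P)$;
\item for each $r<l$, its prefix $\vu$ and its suffix $\vv$ of length $r$ satisfy $F_P(\vu,\vv)\le c_0\varepsilon l$ and $F_P(\vv,\vu)\le c_0\varepsilon l$.
\end{enumerate}
\end{Def}
Condition (b) is a variant of the $\gamma$-independence of \cite{FK}, extended to prefixes and suffixes that overlap.

\begin{Lem}\label{lem:adm}
The set of $\varepsilon$-admissible sequences has $P^{\otimes l}$-probability at least $2^{-c_0\varepsilon l}$. Consequently, the uniform distribution on it is pointwise at most $2^{c_0\varepsilon l}P^{\otimes l}$.
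\end{Lem}
\begin{IEEEproof}
Reveal the $2\lfloor\varepsilon l\rfloor$ end letters of a uniform element of $T_P^l$ one by one. Each equals $a(P)$ with conditional probability at least $\frac1{|\iX|}-2\varepsilon\ge\frac1{2|\iX|}$. By (\ref{eq:count}), the sequences in $T^l_P$ satisfying (a) therefore have probability at least
\[
(l+1)^{-|\iX|}(2|\iX|)^{-2\varepsilon l}\ge2^{-3|\iX|\varepsilon l}.
\]
Under $P^{\otimes l}$, Lemma \ref{lem:mart} applies to $F_P(\vv,\vu)$ in the forward order and to $F_P(\vu,\vv)$ in the reversed order. By Markov's inequality, (b) fails with probability at most $2l(l+1)^{|\iX|^2}2^{-c_0\varepsilon l}\le\frac12 2^{-3|\iX|\varepsilon l}$. Subtraction gives the first assertion. The second follows because $P^{\otimes l}$ is constant on $T^l_P$.
\end{IEEEproof}

\section{The model}\label{sec:model}

The model is that of \cite{FK}, except that the lengths are arbitrary and the library may be infinite.

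\begin{Def}
Let $i$ run through a finite or countable set, and let lengths $l^i$, types $P^i\in\iP^{l^i}(\iX)$ and rates $R^i\ge0$ be given. A library with these parameters has, for each $i$, a codebook of $N^i=\lfloor2^{l^iR^i}\rfloor$ not necessarily distinct codewords $\vx^i_b\in T^{l^i}_{P^i}$, $b\in[N^i]$. We write $n=\min_i l^i$ for the shortest length.
\end{Def}

A schedule is a sequence $\vh=(h_1,h_2,\dots)$ of codebook indices, unknown to the receiver. The messages $B_j$ are independent and uniform on $[N^{h_j}]$, and the codewords $\vx^{h_j}_{B_j}$ are sent back to back over a DMC $W$. The interval $S_j$ of time instants occupied by the $j$'th codeword is its slot.

A decoder is a measurable map from the infinite output sequence to a sequence $o_1,o_2,\dots$, in which each $o_t$ is a pair $(i,b)$, a space, or ``erasure''. Slot $j$ is decoded correctly if $o_t=(h_j,B_j)$ at its first instant and $o_t$ is a space at its other instants. We write $Err^\vh_j$ for the probability that this fails. The erasure detection failure probability $Edf^\vh_j$ is the probability that $o_t$ differs from ``erasure'' for some $t\in S_j$.

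For a codebook $A$, let $Err(A)$ and $Edf(A)$ be the suprema of these probabilities over all schedules and all slots using $A$. The maximal error probability $Err_{\max}(A)$ is defined like $Err(A)$, with the supremum also taken over all fixed message sequences.

The converses use the following observation. Suppose that slot $j$ of $\vh$ and slot $j'$ of $\vh'$ overlap but start at different instants. At the later of these instants, correct decoding requires a pair under one schedule and a space under the other, so the decoder defines a test between the schedules. Suppose also that both schedules have a slot boundary after time $m$ and continue identically. If $p_1,p_2$ are the two distributions of the first $m$ outputs, then
\begin{equation}\label{eq:test}
Err^{\vh}_j+Err^{\vh'}_{j'}\ge\sum_{\vy\in\iY^m}\min\{p_1(\vy),p_2(\vy)\}.
\end{equation}

\section{Main theorem}\label{sec:main}

\begin{Thm}\label{thm:main}
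There is a constant $c\ge1$, depending only on $|\iX|$ and $|\iY|$, with the following property. Let library parameters, weights $w^i>0$ and a number $0<\varepsilon\le\frac1{4|\iX|}$ satisfy
\begin{equation}\label{eq:hyp}
\sum_i w^i\le1,\qquad \log\frac{l^i+1}{w^i}\le\varepsilon\max\{n,\varepsilon l^i\}\quad\text{for all }i.
\end{equation}
Then there are a library with these parameters and, for each $\theta\ge0$, a decoder such that the following bounds hold for every DMC $W$, schedule $\vh$ and index $j$, where $(l,P,R,w)=(l^{h_j},P^{h_j},R^{h_j},w^{h_j})$.
\begin{enumerate}[(i)]
\item The error probability satisfies
\begin{equation}\label{eq:err}
Err^\vh_j\le2^{-l\left(\iE(R+c\varepsilon,\,\theta/l,\,P,\,W)-c\varepsilon\right)}\le2^{\theta+2c\varepsilon l}\cdot2^{-l\iE_r(R,P,W)}.
\end{equation}
\item The erasure detection failure probability satisfies
\begin{equation}\label{eq:edf}
Edf^\vh_j\le\frac{l^2}{w}\,2^{-\theta}+(l+1)^{|\iX||\iY|}\,2^{-l\iE_+(R+c\varepsilon+\theta/l,\,P,\,W)}.
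\end{equation}
\end{enumerate}
\end{Thm}

Condition (\ref{eq:hyp}) puts no upper limit on the lengths, as the next statement makes explicit.

\begin{Cor}\label{cor:main}
Fix $a\ge0$ and let $n\to\infty$. Suppose that the shortest length is $n$ and that at most $M(l+1)^a$ codebooks have length $l$, where $M\ge1$ and $\log M=o(n)$.
\begin{enumerate}[(i)]
\item There are libraries and decoders such that, uniformly in $W$, $\vh$ and $j$,
\[
Err^\vh_j\le2^{-l\left(\iE_r(R,P,W)-O\left(\frac{\log(Mn)}n\right)\right)}.
\]
\item If also $\log\sup_il^i=o(n)$, there are libraries and decoders such that, uniformly, $Err^\vh_j\le2^{-l(\iE_r(R,P,W)-o(1))}$, and $Edf^\vh_j=o(1)$ whenever $R\ge I(P,W)$.
\end{enumerate}
\end{Cor}
\begin{IEEEproof}
Take $w^i=M^{-1}(l^i+1)^{-a-2}$ and $\varepsilon n=\log M+4(a+3)\log(n+1)$. Then (\ref{eq:hyp}) is clear for $l^i\le n^3$. For $l^i>n^3$ it follows from
\[
\varepsilon^2l^i\ge(\varepsilon n)^2(l^i)^{1/3}\ge\log M+12(a+3)(l^i)^{1/3}.
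\]
The choice $\theta=0$ gives (i).

For (ii) take $\theta=\log\big(n\max_i (l^i)^2/w^i\big)=o(n)$, so that the first term of (\ref{eq:edf}) is at most $1/n$. By Pinsker's inequality and the uniform continuity of mutual information, $\psi(\varepsilon)=\inf_{P,W}\iE_+(I(P,W)+\varepsilon,P,W)$ is positive for each $\varepsilon>0$. Increasing $\varepsilon$ preserves (\ref{eq:hyp}), so we may let $\varepsilon\to0$ slowly enough that $\psi(\varepsilon)\ge n^{-1/2}$. Then the second term tends to $0$ uniformly in $l\ge n$.
\end{IEEEproof}

\begin{Rem}
Theorem 1 of \cite{FK} is the case of Corollary \ref{cor:main}(ii) in which $\max_il^i=O(n)$. Part (i), with $M=1$ and $a=2|\iX|$, covers the infinite library having a codebook for each length $l\ge n$, each type, and each size that is a power of $2$ not exceeding $|\iX|^l$.
\end{Rem}

\begin{Rem}
Neither subexponential growth condition in the corollary can be relaxed to exponential growth. Let $R$ lie between the critical rate and $I(P,W)$, and let $T>0$, so that $\iE_{sp}(R+T,P,W)<\iE_r(R,P,W)$. If $2^{lT}$ codebooks have parameters $(l,P,R)$, together they form a code of rate $R+T$, and the sphere packing bound \cite[Theorem 10.3]{CK} rules out (i). If the longest length is $2^{nT}$, Theorem \ref{thm:conv}(b) below gives libraries for which (ii) fails.
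\end{Rem}

\begin{Rem}
If $\theta=lT$ with $T>0$, $l^2/w$ is subexponential in $l$ and $R\ge I(P,W)$, then (\ref{eq:edf}) is exponentially small. By (\ref{eq:E}), this costs nothing for the codebooks with $\iE_{sp}(R+T,P,W)\ge\iE_r(R,P,W)$.
\end{Rem}

The library is provided by the next packing lemma. We shall use repeatedly that (\ref{eq:hyp}) implies
\begin{equation}\label{eq:hyp2}
2\le\frac{l^i+1}{w^i}\le2^{\varepsilon l^i}.
\end{equation}
Take a schedule $\vh$, an index $j$, a codebook index $k$, and an interval $J$ of $l^k$ time instants that meets $S_j$. Let $\mathbf Z$ be the channel input on $J$, and let $\vs\in\{0,1\}^J$ be the indicator of $S_j$. We regard $\mathbf Z\vs$ as a sequence over $\iX\times\{0,1\}$, and define
\[
K(\vh,j,k,J)=\Ex\Big[\frac1{N^k}\sideset{}{'}\sum_{b\in[N^k]}2^{l^k\I(\vx^k_b\wedge\mathbf Z\vs)}\Big].
\]
The expectation is over the messages. The prime means that $b=B_j$ is omitted if $k=h_j$ and $J=S_j$.

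\begin{Lem}\label{lem:pack}
Under the hypotheses of Theorem \ref{thm:main} there is a library such that, for all $\vh,j,k,J$,
\[
K(\vh,j,k,J)\le\frac{l^{h_j}}{w^{h_j}}\,2^{c_1\varepsilon l^k},
\]
where $c_1$ depends only on $|\iX|$.
\end{Lem}
\begin{IEEEproof}
Draw all codewords independently, each uniformly from the $\varepsilon$-admissible sequences of its length and type. Write $\lambda=l^k$. The slot boundaries cut $J$ into pieces, and $\vs$ is constant on each piece.

\emph{Step 1: the mean of $K$.} Fix the messages and an index $b$ occurring in the sum, and let $\hat{\mathbf X}$ be the random codeword with indices $(k,b)$. Call a piece dependent if its slot carries the codeword with these same indices. If $J\subseteq S_j$, there is no dependent piece, by the meaning of the prime. Otherwise all pieces are shorter than $\lambda$ and the inner ones are whole codewords, so only the first and the last piece can be dependent. On a dependent piece a prefix of $\hat{\mathbf X}$ faces its suffix, or conversely.

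Let $J'$ be the union of the pieces that are not dependent. Subadditivity and Definition \ref{def:adm}(b) give
\[
\lambda\I(\hat{\mathbf X}\wedge\mathbf Z\vs)\le2c_0\varepsilon\lambda+F_{P^k}\big(\hat{\mathbf X}_{J'},(\mathbf Z\vs)_{J'}\big).
\]
Here $\mathbf Z_{J'}$ is independent of $\hat{\mathbf X}$. By Lemmas \ref{lem:adm} and \ref{lem:mart}, the mean of $K$ over the library is at most $2^{3c_0\varepsilon\lambda}(\lambda+1)^{2|\iX|^2}\le2^{c'\varepsilon\lambda}$, where $c'=3c_0+2|\iX|^2$.

\emph{Step 2: the number of constraints.} For fixed $k$, the quantity $K$ depends on $(\vh,j,J)$ only through a pattern, defined as follows. If $J\subseteq S_j$, the pattern consists of $i=h_j$ and the position of $J$ in the slot. There are at most $l^i$ such patterns for each $i$. Give each of them mass $w^i/(2l^i)$.

Otherwise the pattern lists the number of pieces, the lengths of the two end pieces, which piece lies in $S_j$, the codebook indices of the inner pieces, and a label for each end piece. If an end piece has length $r$ and comes from codebook $i$, its label is the letter $a(P^i)$ when $r\le\varepsilon l^i$, and the index $i$ when $r>\varepsilon l^i$. In the former case the letter determines the input on the piece, by Definition \ref{def:adm}(a). In the latter case $\max\{n,\varepsilon l^i\}\le\lambda$, so $w^i\ge2^{-\varepsilon\lambda}$ by (\ref{eq:hyp}), and at most $2^{\varepsilon\lambda}$ indices are possible.

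By (\ref{eq:hyp2}), the product of the weights of the inner codebooks is at least $2^{-\varepsilon\lambda}$. Over all index sequences with a given number of terms, these products sum to at most $1$. Hence at most $2^{\varepsilon\lambda}$ such sequences are possible, and the number of patterns of the second kind is at most
\[
\lambda^4\,2^{\varepsilon\lambda}\big(|\iX|+2^{\varepsilon\lambda}\big)^2\le2^{c''\varepsilon\lambda},\qquad c''=2|\iX|+7.
\]
Give each of them mass $\frac122^{-c''\varepsilon\lambda}$. For each $k$, the total mass of all patterns is at most $1$.

\emph{Step 3: the choice of the library.} By Step 1, the nonnegative random variable
\[
\sum_kw^k\,2^{-c'\varepsilon l^k}\sum_{\text{patterns }\pi}\operatorname{mass}(\pi)\,K(k,\pi)
\]
has mean at most $1$. Choose a library for which it is at most $1$. Then so is each term, and $2/w^k\le2^{\varepsilon l^k}$ gives the lemma with $c_1=c'+c''+1$.
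\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Take the library of Lemma \ref{lem:pack}, and let $c=c_1+2|\iX|^2|\iY|+1$. A candidate is a triple $(k,J,b)$, where $J$ is an interval of length $l^k$ and $b\in[N^k]$. Its score is
\[
\Lambda(k,J,b)=l^k\big(\I(\vx^k_b\wedge\vy_J)-R^k-c\varepsilon\big).
\]
The decoder accepts a candidate if its score exceeds both $\theta$ and the score of each other candidate whose interval meets $J$. Accepted candidates have disjoint intervals. On each of these intervals the decoder outputs $(k,b)$ followed by spaces, and everywhere else it outputs ``erasure''.

Fix $W$, $\vh$ and $j$. Call $(h_j,S_j,B_j)$ the true candidate. The other candidates whose intervals meet $S_j$ are its rivals. For any $V:\iX\to\iY$, let $\Ex_V$ denote expectation when the channel is $V$ on $S_j$ and $W$ elsewhere. We claim that
\begin{equation}\label{eq:key}
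\Ex_V\sum_{\text{rivals}}2^{\Lambda}\le\frac{l^2}{w}.
\end{equation}
Fix $k$ and $J$, put $\lambda=l^k$, and condition on the messages, so that $\mathbf Z=\vz$. The output $\vy$ on $J$ comes from a DMC with input $\vz\vs$. By (\ref{eq:type}), its probability is at most $2^{-\lambda\HH(\vy|\vz\vs)}$. For each codeword $\hat\vx$ of length $\lambda$, the chain rule gives
\[
\I(\hat\vx\wedge\vy)\le\I(\hat\vx\wedge\vz\vs)+\HH(\vy|\vz\vs)-\HH(\vy|\hat\vx\vz\vs).
\]
So, by (\ref{eq:count}), the conditional mean of $2^{\lambda\I(\hat\vx\wedge\mathbf Y_J)}$ is at most $(\lambda+1)^{2|\iX|^2|\iY|}2^{\lambda\I(\hat\vx\wedge\vz\vs)}$. Sum over $b$, average over the messages, and use Lemma \ref{lem:pack} and (\ref{eq:hyp2}) to obtain
\[
\Ex_V\sideset{}{'}\sum_b2^{\Lambda(k,J,b)}\le\frac lw\,2^{-\varepsilon\lambda}\le\frac lw\cdot\frac{w^k}{\lambda}.
\]
At most $l+\lambda-1\le l\lambda$ intervals of length $\lambda$ meet $S_j$. Summing over $J$ and $k$ proves (\ref{eq:key}).

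\emph{Proof of part (i):} Let $\mathcal C_V$ be the event that the output on $S_j$ has conditional type $V$ given the sent codeword. On this event the true score is $s_V=l(I(P,V)-R-c\varepsilon)$. By (\ref{eq:type}), each subevent of $\mathcal C_V$ has probability $2^{-l\DD(V\|W|P)}$ times its probability when the channel on $S_j$ is $V$.

If $s_V\le\theta$, it follows that $\Pr(\mathcal C_V)\le2^{-l\iE_{sp}(R+c\varepsilon+\theta/l,P,W)}$. If $s_V>\theta$, an error on $\mathcal C_V$ requires a rival with score at least $s_V$. By (\ref{eq:key}) and Markov's inequality,
\[
\Pr(\mathcal C_V\text{ and error})\le\frac{l^2}{w}\,2^{-l\DD(V\|W|P)-s_V}\le\frac{l^2}{w}\,2^{-l\iE_r(R+c\varepsilon,P,W)}.
\]
Sum over $V$. Since $(l+1)^{|\iX||\iY|}\,l^2/w\le2^{c\varepsilon l}$, this gives the first inequality of (\ref{eq:err}). The second follows from the properties of $\iE_r$ and $\iE$ in Section \ref{sec:not}.

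\emph{Proof of part (ii):} Unless all of $S_j$ is erased, a rival or the true candidate has score above $\theta$. By (\ref{eq:key}) with $V=W$, the former has probability at most $2^{-\theta}l^2/w$. The latter event is the union of the $\mathcal C_V$ with $I(P,V)>R+c\varepsilon+\theta/l$, which gives the second term of (\ref{eq:edf}).
\end{IEEEproof}

\section{Optimality of the exponent at all rates}\label{sec:conv}

The exponent in Theorem \ref{thm:main} does not involve the types and rates of the other codebooks, nor the rows of $W$ outside the support of $P$. We show that it is the largest exponent of this kind. Let $*$ be an additional input letter. An idle codebook consists of the single word $*\cdots*$. Its rate and mutual information are both $0$, so it is among the codebooks that ought to be erased.

\begin{Thm}\label{thm:conv}
Let $W:\iX\to\iY$ have positive entries, let $P$ be a rational distribution on $\iX$, and let $R\ge0$, $T\ge0$, $\beta>0$. There is a positive distribution $Q$ on $\iY$ such that, when $W$ is extended by $W(\cdot|*)=Q$, the following holds for all large $l$ with $P\in\iP^l(\iX)$. Let a library contain a codebook $A$ with parameters $(l,P,R)$ and an idle codebook $G$ of length $l-1$. Take any decoder, and assume one of the following conditions.
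\begin{enumerate}[(a)]
\item $Edf(G)\le2^{-lT}$. For $T=0$ this is no restriction.
\item The library contains an idle codebook $G'$ of length $L\ge2^{lT}$, and $Edf(G')\le\frac14$.
\end{enumerate}
Then $Err(A)\ge2^{-l(\iE(R,T,P,W)+\beta)}$.
\end{Thm}

\begin{Rem}
For the library $\{A,G\}$ the two theorems match. For an idle codebook the second term of (\ref{eq:edf}) vanishes, so Theorem \ref{thm:main} with $\theta=lT+O(\log l)$ achieves (a). It also achieves the error exponent $\iE(R,T,P,W)$, which is right-continuous in $R$. For $T=0$, the best error exponent of $A$ is therefore exactly $\iE_r(R,P,W)$, up to the arbitrarily small $\beta$, at every rate.
\end{Rem}

\begin{IEEEproof}[Proof of Theorem \ref{thm:conv}]
Write $\iE=\iE(R,T,P,W)$. We choose a positive matrix $V$, and abbreviate $D=\DD(V\|W|P)$ and $I=I(P,V)$.

\emph{Case 1: $\iE=\iE_r(R,P,W)$.} Choose $V$ with $D+|I-R|^+\le\iE+\beta/2$.

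\emph{Case 2: $\iE<\iE_r(R,P,W)$.} Then $T>0$. Choose $V$ with $D\le\iE+\beta/2$ and $I<R+T$.

In both cases such a $V$ is obtained by mixing a minimizer with a small multiple of the channel whose rows are uniform. Let $Q$ be the output distribution of $P$ under $V$.

Take conditional types $V_l\to V$. The shell of a codeword $\vx_b$ of $A$ is the set of $\vy$ having conditional type $V_l$ given $\vx_b$. All shells have the same size $\Gamma$, and on them $W(\vy|\vx_b)$ and $Q^{\otimes l}(\vy)$ take constant values $\omega$ and $\kappa$. With $N=\lfloor2^{lR}\rfloor$,
\begin{equation}\label{eq:shell}
\Gamma\omega=2^{-l(D+o(1))},\qquad N\Gamma\kappa=2^{-l(I-R+o(1))}.
\end{equation}
If $Err(A)\ge\Gamma\omega/4$, the theorem follows. Assume the contrary.

For $s\ge0$, let schedule $s$ use $A$ in slot $s+1$ and $G$ in all other slots. Outside that slot the outputs are independent with distribution $Q$. Let $\varphi_s(b|\vy)$ be the probability that the decoder outputs message $b$ of $A$ at the start of the slot, given that the output on the slot is $\vy$. There are $N\Gamma$ pairs $(b,\vy)$ with $\vy$ in the shell of $\vx_b$. Each pair with $\varphi_s(b|\vy)\le\frac12$ contributes at least $\omega/(2N)$ to the error probability, so fewer than half of the pairs are such. The remaining pairs have distinct sequences $\vy$. The set $U_s$ of these sequences satisfies
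\begin{equation}\label{eq:U}
|U_s|\ge\tfrac12N\Gamma,\qquad Q^{\otimes l}(U_s)\ge\tfrac12N\Gamma\kappa .
\end{equation}

\emph{Proof in Case 1:} Under schedules $0$ and $1$, the slot of $A$ is $[1,l]$ and $[l,2l-1]$, respectively. Apply (\ref{eq:test}) with $m=2l-1$. Let $p_A(\vy)=\frac1N\sum_bW(\vy|\vx_b)$, so that $p_A\ge\omega/N$ on $U_0$. Let $W_{\min}$ be the least entry of $W$. For $\vu,\vv\in U_0$ put $\vy=u_1\cdots u_l\,v_2\cdots v_l$. Then
\begin{align*}
p_1(\vy)&=p_A(\vu)\,Q^{\otimes(l-1)}(v_2\cdots v_l)\ge\omega\kappa/N,\\
p_2(\vy)&=Q^{\otimes(l-1)}(u_1\cdots u_{l-1})\,p_A(u_lv_2\cdots v_l)\ge W_{\min}\,\omega\kappa/N .
\end{align*}
Each $\vy$ arises from at most $|\iY|$ pairs $(\vu,\vv)$. Hence (\ref{eq:test}), (\ref{eq:U}) and (\ref{eq:shell}) give
\[
2Err(A)\ge\frac{W_{\min}}{4|\iY|}\,(\Gamma\omega)(N\Gamma\kappa)=2^{-l(D+I-R+o(1))},
\]
which proves the theorem in this case.

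\emph{Proof in Case 2:} We show that (a) and (b) both fail. By (\ref{eq:U}) and (\ref{eq:shell}), $Q^{\otimes l}(U_s)\ge2^{-l(T-\eta)}$ for a fixed $\eta>0$ and all $s$. Under any schedule of idle codebooks, all outputs are independent with distribution $Q$. Thus $Edf(G)\ge\frac12Q^{\otimes l}(U_0)>2^{-lT}$, contrary to (a).

For (b), let $s$ run through the $q=\lfloor L/(2l)\rfloor$ values $0,2,\dots,2q-2$. The slots $J_s$ of $A$ in these schedules are disjoint subsets of $[1,L]$. Under an idle schedule starting with $G'$, the random variable
\[
\rho=\frac1q\sum_s\frac{\mathbf 1\{\mathbf Y_{J_s}\in U_s\}}{Q^{\otimes l}(U_s)}
\]
has mean $1$ and variance at most $2^{l(T-\eta)}/q=o(1)$. Let $\mathcal F$ be the event that $[1,L]$ is not entirely erased. By the definition of $U_s$ we have $\Ex[\rho\mathbf 1_{\mathcal F}]\ge\frac12$. Therefore $\Pr(\mathcal F)\ge\frac12-\Ex|\rho-1|>\frac14$, contrary to (b).
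\end{IEEEproof}

\begin{Rem}\label{rem:bsc}
For a binary symmetric channel with uniform $P$ and $T=0$, uncoded data can replace the letter $*$. By convexity $V$ may be taken symmetric, and then $Q$ is uniform. Suppose that each full type class of length $l-1$ is a codebook of the library. In every slot other than that of $A$, choose one of them independently, with probability proportional to its size. The outputs in these slots are then independent and uniform. So the proof of Case 1 applies to the error probability averaged over the schedule, which is at most $Err(A)$.
\end{Rem}

\section{Expurgated exponents and maximal error}\label{sec:neg}

Since $\iE_{ex}>\iE_r$ at small rates for a binary symmetric channel, Theorem \ref{thm:conv} disproves the conjecture of \cite{FK}. It uses codebooks of different types, however, while the equal-length result of \cite{Cs82} concerns a common type. The next theorem shows that different lengths alone are enough.

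\begin{Thm}\label{thm:ex}
Let $\iX=\iY=\{0,1,2\}$, let $W(y|x)=\frac12$ for $y\ne x$, and let $P$ be uniform. There is $\beta>0$ such that for each sufficiently small $R>0$ there is an integer $k$ for which the following holds for all large multiples $m$ of $3$. Let a library contain a codebook $A$ with parameters $(l,P,R)$, where $l=km+3$, and a codebook $G$ with parameters $(m,P,\log3-R)$ in which the number of distinct codewords is at least half the number of messages. Then for every decoder
\[
-\frac1l\log Err(A)\le\frac23-\beta R^{1/3}<\frac23-\sqrt R\le\iE_{ex}(R,P,W).
\]
\end{Thm}

The condition on $G$ holds whenever $G$ has error probability at most $\frac12$ over some channel. The proof is in Appendix \ref{app:ex}.

For the last theorem let $\iX=\{0,1,0',1'\}$ and $\iY=\{0,1\}$. The channel $W$ acts on $\{0,1\}$ as a binary symmetric channel with crossover probability $p$, and on $\{0',1'\}$ as one with crossover probability $p'$. Let $P$ and $P'$ be uniform on $\{0,1\}$ and on $\{0',1'\}$, respectively.

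\begin{Thm}\label{thm:max}
Let $0<p<\frac12$, and let $R$ be at least the critical rate of $(P,W)$ and less than $I(P,W)$. There are $p'>0$, $R'<I(P',W)$ and $\beta>0$ such that the following holds for all large even $m$. If a library contains a codebook $A$ with parameters $(2m,P,R)$ and a codebook $G$ with parameters $(m,P',R')$, then no decoder satisfies both
\begin{equation}\label{eq:max}
Err_{\max}(G)\le\tfrac14\qquad\text{and}\qquad Err_{\max}(A)\le2^{-2m(\iE_r(R,P,W)-\beta)}.
\end{equation}
\end{Thm}

Both codebooks have positive random coding exponents, so Theorem \ref{thm:main} fails for maximal error. A gap between the two error criteria is familiar from multi-user channels \cite{Du}; here it occurs with a single sender. The proof is in Appendix \ref{app:max}.

\section{Discussion}

A sender may mix codewords of arbitrarily different lengths, and a receiver who knows neither the channel nor the boundaries still obtains the random coding exponent for each of them. A sender who knows the channel can pick the best type for every message from the infinite library of Remark 1. Of the features of the equal-length theory, universality and the random coding exponent survive, while the expurgated exponent and the maximal error criterion do not.

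Theorem \ref{thm:conv} establishes optimality against the least favourable companion codebook. It does not determine the best exponents of each particular library over each particular channel. That problem contains the unknown reliability function of a single code at small rates. We also make no optimality claim for the second term of (\ref{eq:edf}), which bounds the probability that a message of too large a rate is nevertheless decoded correctly. Finally, the best exponents under the maximal error criterion remain to be found.

\appendices

\section{Proof of Theorem \ref{thm:ex}}\label{app:ex}

Here $d_W(x,\hat x)=\mathbf 1\{x\ne\hat x\}$. Pinsker's inequality gives $\iE_{ex}(R,P,W)\ge\frac23-\sqrt{R\ln2/2}-R$, which is at least $\frac23-\sqrt R$ for small $R$. The middle inequality of the theorem is clear for small $R$. To prove the first one, put
\[
\tau=R^{1/3}\le\tfrac1{500},\qquad k=\lceil210/\tau\rceil,\qquad\beta=10^{-5},
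\]
and suppose that $Err(A)<2^{-l(2/3-\beta\tau)}$. Throughout, $m$ is large, so that $210m\le\tau l\le212m$. The set $G_0$ of distinct codewords of $G$ has at least $3^m2^{-\tau^3m-2}$ elements. Call $\vb\in\iX^m$ isolated if fewer than $3^m2^{-110\tau^2m}$ words of $G_0$ lie within distance $(\frac23-\tau)m$ of it.

\emph{Step 1: the isolated words can be covered by fewer than $K=\lceil e^{72\tau^2m}\rceil\le2^{105\tau^2m}$ balls of radius $5m/8$.}
Otherwise a greedy choice yields isolated words $\vb_1,\dots,\vb_K$ with pairwise distances above $5m/8$. Let $f(\vg)=\min_id(\vg,\vb_i)$. At most $3^m2^{-5\tau^2m}\le|G_0|/2$ words of $G_0$ have $f\le(\frac23-\tau)m$. Applying (\ref{eq:marton}) to the uniform distribution on the other words of $G_0$ gives
\begin{equation}\label{eq:far}
\Ex_\upsilon f\ge\big(\tfrac23-\tau-\tau^{3/2}\big)m.
\end{equation}
Now pick $i\in[K]$ uniformly. Independently keep each letter of $\vb_i$ with probability $\alpha=6\tau$, and otherwise redraw it uniformly. The resulting distribution $\mu$ has $\Ex_\mu f\le(\frac23-4\tau)m$. Its density is $\frac{\mu}{\upsilon}(\vg)=\frac1K\sum_i\prod_t\big(1+\alpha(3\cdot\mathbf 1\{g_t=b_{i,t}\}-1)\big)$. By Jensen's inequality,
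\[
2^{\DD(\mu\|\upsilon)}\le\Ex_\upsilon\Big(\frac{\mu}{\upsilon}\Big)^2
=\frac1{K^2}\sum_{i,i'}\prod_{t=1}^m\big(1+\alpha^2(3\cdot\mathbf 1\{b_{i,t}=b_{i',t}\}-1)\big)
\le\frac{e^{2\alpha^2m}}K+e^{\alpha^2m/8}\le 2e^{\alpha^2m/8}.
\]
Hence (\ref{eq:marton}) gives $\Ex_\upsilon f\le(\frac23-4\tau+\frac\alpha4+o(1))m=(\frac23-\frac52\tau+o(1))m$. This contradicts (\ref{eq:far}).

\emph{Step 2: some codeword of $A$ has no isolated block.}
The blocks of a codeword are the $k$ consecutive parts of length $m$ of its first $km$ letters, and the $k$ such parts of its last $km$ letters. Let $N=\lfloor2^{lR}\rfloor$, and fix a slot using $A$. At least $N/2$ messages have conditional error probability at most $2Err(A)$; call them good. For two codewords at distance $r$, the conditional error probabilities sum to at least $\sum_\vy\min\{W(\vy|\vx),W(\vy|\vx')\}=2^{-r}$. So the codewords of good messages have pairwise distances at least
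\[
d_0=\tfrac23l-212\beta m-2.
\]
We use the Plotkin--Johnson averaging argument. Suppose that $q$ of these codewords have a given block in a given ball of radius $5m/8$, and let $\pi_t$ be the empirical distribution of their $t$'th letters. On that block, the $\pi_t$-probability of the letter of the centre averages at least $\frac13+\frac1{24}$. For every letter $x_0$ we have $\sum_x(\pi_t(x)-\frac13)^2\ge\frac32(\pi_t(x_0)-\frac13)^2$. Averaging the distance over all $q^2$ ordered pairs and using convexity, we get
\[
\Big(1-\frac1q\Big)d_0\le\sum_{t=1}^l\Big(\frac23-\sum_x\big(\pi_t(x)-\tfrac13\big)^2\Big)\le\frac23l-\frac m{384}.
\]
Since $212\beta<\frac1{384}$, the number $q$ is bounded independently of $m$. By Step 1, the number of good messages whose codeword has an isolated block is therefore $O(K)$. As $K\le2^{lR/2}$, this is less than $N/2$. Fix a codeword $\vx$ of $A$ with no isolated block.

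\emph{Step 3: $G$ imitates this codeword.}
Let $\vu$ and $\vv$ be the first and the last $km$ letters of $\vx$. Let $p_G$ be the output distribution of $k$ consecutive slots using $G$, and put $d_1=(\frac23-\tau)km$. By Step 2, the set $\mathcal G$ of $\vg\in G_0^k$ with $d(\vg,\vu)\le d_1$ has at least $3^{km}2^{-110\tau^2km}$ elements. Define
\[
\nu_\vu(\vy)=3^{-km}\sum_{\vg\in\mathcal G}2^{d(\vg,\vu)}\,W(\vy|\vg)\,\mathbf 1\{W(\vy|\vu)>0\}.
\]
Then
\begin{equation}\label{eq:nu}
\nu_\vu\le2^{d_1}p_G,\qquad\nu_\vu\le W(\cdot|\vu),\qquad\sum_\vy\nu_\vu(\vy)\ge2^{-110\tau^2km}.
\end{equation}
The first bound holds because each $\vg\in G_0^k$ is sent with probability at least $3^{-km}$. For the second, let $W(\vy|\vu)>0$. The condition $W(\vy|\vg)>0$ leaves two values for each $g_t$, one of them being $u_t$, so the sum of $2^{d(\vg,\vu)}$ over all such $\vg\in\iX^{km}$ is $3^{km}$. The third holds because the support of $W(\cdot|\vu)$ has $W(\cdot|\vg)$-probability $2^{-d(\vg,\vu)}$. Define $\nu_\vv$ in the same way.

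Compare the schedule that uses $A$ in slot $1$ with the one that uses it in slot $k+1$, with $G$ in all other slots. The two slots of $A$ overlap in three instants, and both schedules have a boundary after time $2km+3$. Choose $\vy_0\in\iY^3$ that is a possible output of both the first three and the last three letters of $\vx$. By (\ref{eq:nu}), for $\vy_1,\vy_2\in\iY^{km}$ the output $\vy_1\vy_0\vy_2$ has probability at least $2^{-d_1}\nu_\vu(\vy_1)\nu_\vv(\vy_2)/(8N)$ under each schedule. Now (\ref{eq:test}) yields
\[
2Err(A)\ge\frac{2^{-d_1-220\tau^2km}}{8N}\ge\frac18\,2^{-l(2/3-\tau+220\tau^2+\tau^3)}\ge\frac18\,2^{-l(2/3-\tau/2)}.
\]
This contradicts our assumption and proves the theorem. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:max}}\label{app:max}

Let $\mathsf H$ be the binary entropy function, and let $\mathsf D(t)$ be the divergence of $(t,1-t)$ from $(p,1-p)$. Write $R=1-\mathsf H(\delta)$ with $p<\delta<\frac12$. Then $\iE_r(R,P,W)=\mathsf D(\delta)$ and $\mathsf D'(\delta)>0$. Take a small $\eta>0$, put $\beta=\eta^3$ and $R'=1-\eta^3$, and choose $0<p'<\eta^3$ with $\mathsf H(p')<\eta^3$. Constants in $O(\cdot)$ depend only on $p$ and $\delta$, and $m$ is large in terms of $\eta$ and $p'$.

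Assume (\ref{eq:max}). Fix the codewords sent after time $2m$. Then $o_1$ is a randomized function of the first $2m$ outputs. The idea is that the output of a codeword of $A$ comes close to a pair of words of $G$ already at noise level $\delta-\eta$.

\emph{Step 1: the outputs of half-codewords have almost full entropy.}
Fix one of the two halves of the slot $[1,2m]$. Let $\mu_t$ be the distribution of that half of a uniformly chosen codeword of $A$ after a binary symmetric channel with crossover probability $t$. Put $\Delta(t)=1-\HH(\mu_t)/m=\DD(\mu_t\|\upsilon)/m$. This is nonincreasing for $t\le\frac12$.

Send this half with crossover probability $t$ and the other half with crossover probability $t'$, where
\begin{equation}\label{eq:tilt}
\mathsf D(t)+\mathsf D(t')<2(\mathsf D(\delta)-\eta^3).
\end{equation}
With probability tending to $1$ under this channel, its likelihood ratio with respect to $W$ is $2^{m(\mathsf D(t)+\mathsf D(t')+o(1))}$. By (\ref{eq:max}), the message of $A$ is then still decoded with error probability $o(1)$. Fano's inequality gives $2R\le2-\Delta(t)-\mathsf H(t)-\mathsf H(t')+o(1)$, that is,
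\[
\Delta(t)\le2\mathsf H(\delta)-\mathsf H(t)-\mathsf H(t')+o(1).
\]
For a large constant $C$ and small $\eta$, Taylor expansion shows that (\ref{eq:tilt}) holds for $(t,t')=(\delta-\eta,\ \delta+\eta-C\eta^2)$ and for $t=t'=\delta-C\eta^3$. These two choices yield
\begin{equation}\label{eq:def}
\Delta(\delta-\eta)=O(\eta^2),\qquad\Delta(\delta)=O(\eta^3).
\end{equation}

\emph{Step 2: these outputs are close to $G$.}
The codewords of $G$ are distinct by (\ref{eq:max}). Dropping the primes, regard $G$ as a subset of $\{0,1\}^m$, and let $f(\vy)=d(\vy,G)$. Apply (\ref{eq:marton}) to the uniform distribution on $G$ and to $\mu_\delta$. This gives $\Ex_{\mu_\delta}f=O(\eta^{3/2})m$.

To pass to $\mu_{\delta-\eta}$ we bound displacement by entropy production. This idea is due to Otto and Villani \cite{OV}; see \cite{CF} for related inequalities on the hypercube. Let $\mu_t^{i}$ be the image of $\mu_t$ under flipping the $i$'th bit, and let $v_i=\frac12\sum_\vy|\mu_t(\vy)-\mu_t^i(\vy)|$. We have $(1-2t)\frac{d}{dt}\mu_t=\sum_{i=1}^m(\mu_t^i-\mu_t)$. Pair each $\vy$ with its $i$'th flip. The Lipschitz property of $f$ and Pinsker's inequality then give
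\[
(1-2t)\Big|\frac d{dt}\Ex_{\mu_t}f\Big|\le\sum_iv_i,\qquad
(1-2t)\frac d{dt}\HH(\mu_t)=\sum_i\DD(\mu_t\|\mu_t^i)\ge\frac2m\Big(\sum_iv_i\Big)^2 .
\]
Integrating over $[\delta-\eta,\delta]$ and using the Cauchy--Schwarz inequality and (\ref{eq:def}), we find
\[
\big(\Ex_{\mu_{\delta-\eta}}f-\Ex_{\mu_\delta}f\big)^2\le\frac{\eta\,m^2\Delta(\delta-\eta)}{2(1-2\delta)}=O(\eta^3)m^2 .
\]
Thus $\Ex_{\mu_{\delta-\eta}}f=O(\eta^{3/2})m$ for each of the two halves.

Hence some codeword $\vx$ of $A$, sent with crossover probability $\delta-\eta$, has an output at expected distance $O(\eta^{3/2})m$ from $G\times G$. By Markov's inequality, with probability at least $\frac12$ this output lies in a set $\mathcal U$ all of whose points are within distance $O(\eta^{3/2})m$ of $G\times G$. The change of measure of Step 1 gives
\begin{equation}\label{eq:near}
W(\mathcal U|\vx)\ge2^{-2m(\mathsf D(\delta-\eta)+o(1))}.
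\end{equation}

\emph{Step 3: the decoder must fail near $G\times G$.}
Let $\mathcal B$ be the set of $\vy\in\{0,1\}^{2m}$ given which $o_1$ is a message of $A$ with probability at most $\frac12$. Whichever two codewords of $G$ are sent first, the output lies in $\mathcal B$ with probability at least $\frac12$, by (\ref{eq:max}). With probability tending to $1$ it is within distance $4p'm$ of the sent pair. So every point of $G\times G$ is within distance $4p'm$ of $\mathcal B$. It follows that every point of $\mathcal U$ is within distance $2m\tau$ of $\mathcal B$, where $\tau=O(\eta^{3/2})$.

A ball of radius $2m\tau$ has at most $2^{2m\mathsf H(\tau)}$ points. Under $W(\cdot|\vx)$, each of them is at most $p^{-2m\tau}$ times as probable as the centre. Together with (\ref{eq:near}) this gives
\[
Err_{\max}(A)\ge\tfrac12W(\mathcal B|\vx)\ge2^{-2m\left(\mathsf D(\delta-\eta)+\mathsf H(\tau)+\tau\log\frac1p+o(1)\right)}.
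\]
The bracket in the exponent equals $\mathsf D(\delta)-\mathsf D'(\delta)\eta+O(\eta^{3/2}\log\frac1\eta)$, which is less than $\mathsf D(\delta)-\eta^3$ for small $\eta$. This contradicts (\ref{eq:max}). \hfill$\blacksquare$

\end{document}
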